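\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
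\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\dExt}[1]{\text{-}\mathrm{Ext}(#1)}
\newcommand{\exang}{n\text{-}\mathsf{exang}}
\newcommand{\exact}{\mathsf{exact}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Vect}{\mathsf{Vect}}

\begin{document}

\title[An intrinsic characterisation of $n$-exangulated functors]{Exact categories and an intrinsic characterisation of $n$-exangulated functors}
\author{Claude}
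\date{Autonomous unpublished manuscript}
\keywords{Category of extensions, exact category, extriangulated category, $n$-exangulated category, $n$-exangulated functor, $2$-functor}
\subjclass[2020]{Primary 18E05; Secondary 18E10, 18G80, 18N10}

\begin{abstract}
Bennett-Tennenhaus, Haugland, Sand{\o}y and Shah described $n$-exangulated functors by means of additive functors between categories of extensions that lie over a given functor. The resulting $2$-functor to exact categories is full on neither $1$-cells nor $2$-cells. We first show that functoriality and additivity need not be assumed in their description.

We then eliminate the given functor altogether. To each $n$-exangulated category we attach an exact category, in such a way that $n$-exangulated functors are precisely the exact functors preserving projective and injective objects. The $n$-exangulated natural transformations become arbitrary natural transformations. In particular, this exact category is a complete invariant.

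The result is sharp. Whatever construction is used, $n$-exangulated functors cannot be characterised in this way as all exact functors, or as those preserving a single subcategory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A functor between exact categories either is exact or is not. For triangulated categories the situation is different, since a triangulated functor includes the choice of an isomorphism relating the two suspensions. The same feature is present for the extriangulated categories of Nakaoka--Palu \cite{NP} and the $n$-exangulated categories of Herschend--Liu--Nakaoka \cite{HLN}. The latter also encompass $(n+2)$-angulated \cite{GKO} and $n$-exact categories \cite{Jasso}. An \emph{$n$-exangulated functor} $(\CC,\BE,\fs)\to(\CC',\BE',\fs')$, in the sense of Bennett-Tennenhaus--Shah \cite{BTS}, consists of an additive functor $\SF$ together with a natural transformation $\Gamma\colon\BE(-,-)\Rightarrow\BE'(\SF-,\SF-)$ compatible with the realisations. How much of this can be expressed in the language of exact categories?

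Bennett-Tennenhaus--Haugland--Sand{\o}y--Shah gave an answer using the \emph{category of extensions} $\BE\dExt{\CC}$, which is an exact category. They proved that $n$-exangulated functors correspond to pairs of additive functors $\SF\colon\CC\to\CC'$ and $\SE\colon\BE\dExt{\CC}\to\BE'\dExt{\CC'}$ for which $\SE$ respects morphisms and distinguished $n$-exangles over $\SF$ \cite[Thm.~A]{BHSS}. Under this correspondence, $n$-exangulated natural transformations become the \emph{balanced} natural transformations \cite[Thm.~C]{BHSS}. One obtains a $2$-functor $\exang\to\exact$ from small $n$-exangulated categories to small exact categories, which is full on neither $1$-cells nor $2$-cells \cite[Thm.~D, Cor.~4.25]{BHSS}. This $2$-functor was later shown to be compatible with idempotent completion \cite{BHSS2}. We are not aware of any improvement of the characterisation itself.

Our first result weakens the hypotheses of \cite[Thm.~A]{BHSS}. No additivity is assumed, and the functor $\SE$ is replaced by a function on objects. See Definition~\ref{def:function} for the terminology.

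\begin{thmx}[See Theorem~\ref{thm:function}]\label{thmx:A}
The $n$-exangulated functors $(\CC,\BE,\fs)\to(\CC',\BE',\fs')$ are in one-to-one correspondence with the pairs $(\SF,\gamma)$, where $\SF\colon\CC\to\CC'$ is an arbitrary functor and $\gamma$ is a function on extensions over $\SF$ that respects direct sums and distinguished $n$-exangles.
\end{thmx}

Like its predecessor, Theorem~\ref{thmx:A} refers to $\SF$ and to the realisations. One would much prefer a characterisation that mentions only exact categories. The category of extensions cannot provide one, because it does not even determine the $n$-exangulated category up to equivalence; see Example~\ref{ex:not-complete}. Our main result shows that a larger exact category can.

\begin{thmx}[See Theorem~\ref{thm:main}]\label{thmx:B}
There is a $2$-functor $\Phi\colon\exang\to\exact$ such that, for all small $n$-exangulated categories $\CC$ and $\CC'$, the functor
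\[
\Phi\colon\exang(\CC,\CC')\longrightarrow\exact(\Phi\CC,\Phi\CC')
\]
is fully faithful. Its essential image consists of the exact functors that preserve both projective objects and injective objects.
\end{thmx}

Thus $\SF$ and $\Gamma$ are recovered from a single exact functor, and no balancing condition is needed on $2$-cells. Nothing is assumed about idempotents, finiteness or enhancements, so for $n=1$ the theorem covers all small triangulated categories. For equivalences, the condition on projectives and injectives is automatic.

\begin{corx}[See Corollary~\ref{cor:complete}]\label{corx:C}
Two small $n$-exangulated categories $\CC$ and $\CC'$ are $n$-exangulated equivalent if and only if $\Phi\CC$ and $\Phi\CC'$ are equivalent as exact categories. Moreover, $\Phi$ induces a bijection between isomorphism classes of such equivalences.
\end{corx}

The strongest statement one could ask for is Theorem~\ref{thmx:B} with no condition on the exact functors at all. We prove that this is false for every possible construction. In fact, neither of the two conditions can be omitted.

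\begin{thmx}[See Theorem~\ref{thm:sharp}]\label{thmx:D}
There is no pseudofunctor $\Psi\colon\exang\to\exact$, together with a choice of additive subcategories $\CM(\CC)\subseteq\Psi\CC$, that identifies each $\exang(\CC,\CC')$ with the category of exact functors $\Psi\CC\to\Psi\CC'$ sending $\CM(\CC)$ into $\CM(\CC')$.
\end{thmx}

The $2$-functor $\Phi$ is built in two stages. In Section~\ref{sec:dist} we replace extensions by distinguished $n$-exangles. These form a full subcategory of the category of attached complexes of \cite[Def.~2.9]{HLN}, whose abelian quotients were studied by Zhou \cite{Zhou}. We show that $n$-exangulated functors are the functors on this category that are compatible with $n+1$ particular subcategories. In Section~\ref{sec:exact} we encode those subcategories in the projective and injective representations of an infinite tree with radical square zero relations. Such representations are a form of trivial extension in the sense of Fossum--Griffith--Reiten \cite{FGR}. The strategy of forcing morphisms to preserve structure by attaching a rigid graph is borrowed from the theory of full embeddings; see Pultr--Trnkov\'a \cite{PT}. Section~\ref{sec:examples} contains the examples that prove Theorem~\ref{thmx:D}.

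\medskip
\textbf{Conventions.}\; We fix an integer $n\geq1$. Additive subcategories are full and closed under isomorphisms and finite direct sums. Exact functors are additive. Smallness is used in Sections~\ref{sec:dist} and \ref{sec:exact} only so that we may speak of $2$-categories.

\section{Preliminaries on \texorpdfstring{$n$}{n}-exangulated categories}\label{sec:prelim}

We refer to \cite[Sec.~2]{HLN} for the definition of an $n$-exangulated category $(\CC,\BE,\fs)$, which we often abbreviate to $\CC$, and list here the properties that we need.

The functor $\BE\colon\CC^{\mathrm{op}}\times\CC\to\Ab$ is biadditive. For an \emph{extension} $\delta\in\BE(C,A)$ we write $a_*\delta=\BE(C,a)(\delta)$ and $c^*\delta=\BE(c,A)(\delta)$. A \emph{morphism of extensions} $(a,c)\colon\delta\to\rho$ is a pair with $a_*\delta=c^*\rho$. This defines the category $\BE\dExt{\CC}$. Its conflations are the sequences whose two underlying sequences in $\CC$ are split exact \cite[Prop.~3.2]{BHSS}.

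A \emph{distinguished $n$-exangle} $X=\langle X^\bullet,\delta\rangle$ consists of a complex
\[
X^0\xrightarrow{d_X^0}X^1\longrightarrow\cdots\longrightarrow X^n\xrightarrow{d_X^n}X^{n+1}
\]
and an extension $\delta\in\BE(X^{n+1},X^0)$ with $\fs(\delta)=[X^\bullet]$. A \emph{morphism} $f\colon\langle X^\bullet,\delta\rangle\to\langle Y^\bullet,\rho\rangle$ is a chain map for which $(f^0,f^{n+1})\colon\delta\to\rho$ is a morphism of extensions. We denote the resulting category by $\Dist(\CC)$.

Properties (D1)--(D3) below are contained in \cite[Def.~2.22]{HLN}. For (D4), see \cite[Cor.~2.26, Prop.~3.3]{HLN}.
\begin{enumerate}[label=(D\arabic*)]
\item The forgetful functor $\Dist(\CC)\to\BE\dExt{\CC}$ is full and surjective on objects.
\item For $\langle X^\bullet,\delta\rangle\in\Dist(\CC)$, the following sequences are exact, where the last maps are induced by $\delta$:
\begin{gather*}
\CC(-,X^0)\to\cdots\to\CC(-,X^{n+1})\to\BE(-,X^0),\\
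\CC(X^{n+1},-)\to\cdots\to\CC(X^0,-)\to\BE(X^{n+1},-).
\end{gather*}
\item For $A\in\CC$ and $0\leq i\leq n$, the complex $\id_A\colon A\to A$ in degrees $i$ and $i+1$, with the zero extension, is a distinguished $n$-exangle. We denote it by $D^i(A)$.
\item Finite direct sums of distinguished $n$-exangles are distinguished. If $\langle X^\bullet,\delta\rangle$ is distinguished and $\varphi\colon Y^\bullet\to X^\bullet$ is an isomorphism of complexes, then $\langle Y^\bullet,((\varphi^0)^{-1})_*(\varphi^{n+1})^*\delta\rangle$ is distinguished.
\end{enumerate}

\begin{defn}
(See \cite[Def.~2.32]{BTS}, \cite[Def.~4.1]{BHSS}.) An \emph{$n$-exangulated functor} $(\SF,\Gamma)\colon\CC\to\CC'$ consists of an additive functor $\SF$ and a natural transformation $\Gamma\colon\BE(-,-)\Rightarrow\BE'(\SF-,\SF-)$, such that $\langle\SF X^\bullet,\Gamma\delta\rangle$ is distinguished whenever $\langle X^\bullet,\delta\rangle$ is. An \emph{$n$-exangulated natural transformation} $\beth\colon(\SF,\Gamma)\Rightarrow(\SG,\Lambda)$ is a natural transformation $\SF\Rightarrow\SG$ satisfying $(\beth_A)_*\Gamma\delta=(\beth_C)^*\Lambda\delta$ for all $\delta\in\BE(C,A)$.
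\end{defn}

These are the $1$-cells and $2$-cells of the $2$-category $\exang$ \cite[Cor.~4.15]{BHSS}. Its Hom-categories are additive by (D4). Its equivalences are the \emph{$n$-exangulated equivalences}, namely the pairs $(\SF,\Gamma)$ with $\SF$ an equivalence and $\Gamma$ invertible \cite[Prop.~4.11]{BHSS}. The $2$-category $\exact$ consists of small exact categories, exact functors and all natural transformations.

\section{Distinguished \texorpdfstring{$n$}{n}-exangles and \texorpdfstring{$n$}{n}-exangulated functors}\label{sec:dist}

In Subsection~\ref{sub:functions} we prove Theorem~\ref{thmx:A}. In Subsection~\ref{sub:framed} we carry out the first stage of the construction of $\Phi$. Throughout, $(\CC,\BE,\fs)$ and $(\CC',\BE',\fs')$ are $n$-exangulated categories.

\subsection{Functions between categories of extensions}\label{sub:functions}

\begin{defn}\label{def:function}
Let $\SF\colon\CC\to\CC'$ be any functor. A \emph{function on extensions over $\SF$} assigns to each $\delta\in\BE(C,A)$ an element $\gamma(\delta)\in\BE'(\SF C,\SF A)$.
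\begin{enumerate}[(i)]
\item It \emph{respects distinguished $n$-exangles} if $\langle\SF X^\bullet,\gamma(\delta)\rangle$ is a distinguished $n$-exangle whenever $\langle X^\bullet,\delta\rangle$ is.
\item It \emph{respects direct sums} if
\[
\gamma\Big(\sum_{k=1}^2(\iota_k)_*(\pi_k)^*\delta_k\Big)=\sum_{k=1}^2(\SF\iota_k)_*(\SF\pi_k)^*\gamma(\delta_k)
\]
whenever $\iota_k\colon A_k\to A$ are the inclusions of a biproduct, $\pi_k\colon C\to C_k$ are the projections of a biproduct, and $\delta_k\in\BE(C_k,A_k)$.
\end{enumerate}
\end{defn}

The next lemma is part of \cite[Prop.~3.14]{BHSS}. We include a short proof.

\begin{lem}\label{lem:natural}
Let $\gamma$ be a function on extensions over an additive functor $\SF$. Suppose that $(\SF a,\SF c)\colon\gamma(\delta)\to\gamma(\rho)$ is a morphism whenever $(a,c)\colon\delta\to\rho$ is. Then $\gamma$ is a natural transformation $\BE(-,-)\Rightarrow\BE'(\SF-,\SF-)$.
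\end{lem}

\begin{proof}
The morphisms $(a,\id)\colon\delta\to a_*\delta$ and $(\id,c)\colon c^*\delta\to\delta$ give $\gamma(a_*\delta)=(\SF a)_*\gamma(\delta)$ and $\gamma(c^*\delta)=(\SF c)^*\gamma(\delta)$. Given $\delta_1,\delta_2\in\BE(C,A)$, choose $\delta\in\BE(C,A\oplus A)$ with $(p_k)_*\delta=\delta_k$, where $p_1,p_2$ are the projections. Then $\gamma(\delta_1+\delta_2)=(\SF(p_1+p_2))_*\gamma(\delta)=\gamma(\delta_1)+\gamma(\delta_2)$.
\end{proof}

The use of unitriangular matrices below is a standard device in noncommutative function theory; see \cite[Ch.~2]{KVV}.

\begin{thm}\label{thm:function}
Regarding $\Gamma$ as a function on extensions gives a one-to-one correspondence between $n$-exangulated functors $(\SF,\Gamma)\colon\CC\to\CC'$ and pairs $(\SF,\gamma)$, where $\SF\colon\CC\to\CC'$ is a functor and $\gamma$ is a function on extensions over $\SF$ that respects direct sums and distinguished $n$-exangles.
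\end{thm}

\begin{proof}
The assignment is clearly well-defined and injective. Let $(\SF,\gamma)$ be a pair as in the statement.

We first show that $\SF$ is additive. The image of the zero $n$-exangle is a complex whose differentials all equal $\id_{\SF0}$. Hence $\SF0=0$, and $\SF$ preserves zero morphisms. Let $i_k$ and $p_k$ be the structure maps of a biproduct $A_1\oplus A_2$, and put $e=\id-\SF(i_1p_1)-\SF(i_2p_2)$. Then $(\SF p_1)e=0$ and $(\SF p_2)e=0$. By (D2) for the image of $D^0(A_1)\oplus D^1(A_2)$, the second equation gives $e=(\SF i_1)t$ for some $t$. The first then gives $t=0$. Thus $\SF$ preserves biproducts and is additive.

Now let $(a,c)\colon\delta\to\rho$ be a morphism of extensions, and consider the automorphisms
\[
u=\begin{pmatrix}\id&0\\a&\id\end{pmatrix}\qquad\text{and}\qquad v=\begin{pmatrix}\id&0\\c&\id\end{pmatrix}
\]
of the two end terms of $\delta\oplus\rho$. The equation $a_*\delta=c^*\rho$ says that $u_*(v^{-1})^*(\delta\oplus\rho)=\delta\oplus\rho$. So $\delta\oplus\rho$ is the direct sum of $\delta$ and $\rho$ both for the standard maps $\iota_k,\pi_k$ and for the maps $u\iota_k,\pi_kv^{-1}$. Applying $\gamma$ to both decompositions yields
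\[
(\SF u)_*\big(\gamma(\delta)\oplus\gamma(\rho)\big)=(\SF v)^*\big(\gamma(\delta)\oplus\gamma(\rho)\big).
\]
The lower left entries give $(\SF a)_*\gamma(\delta)=(\SF c)^*\gamma(\rho)$. By Lemma~\ref{lem:natural} the function $\gamma$ is natural, so $(\SF,\gamma)$ is $n$-exangulated.
\end{proof}

A functor $\SE$ that respects morphisms over an additive functor $\SF$ preserves biproduct diagrams, so its map on objects respects direct sums. Hence Theorem~\ref{thm:function} recovers \cite[Thm.~A]{BHSS}.

\subsection{Functors between categories of distinguished \texorpdfstring{$n$}{n}-exangles}\label{sub:framed}

Let $\CB$ be a full subcategory of $\CD$. A \emph{reflection} of $X\in\CD$ into $\CB$ is a morphism $X\to B$ with $B\in\CB$ through which every morphism from $X$ to an object of $\CB$ factors uniquely. \emph{Coreflections} are defined dually.

\begin{defn}
A \emph{framed category} is an additive category $\CD$ with additive subcategories $\CD_0,\dots,\CD_n$, such that every object has a reflection and a coreflection into each $\CD_i$. A \emph{framed functor} $\SK\colon\CD\to\CD'$ is an additive functor that, for each $i$, sends $\CD_i$ into $\CD'_i$ and sends (co)reflections into $\CD_i$ to (co)reflections into $\CD_i'$. The $2$-cells between framed functors are all natural transformations.
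\end{defn}

Let $\Dist(\CC)_i$ consist of the objects isomorphic to some $D^i(A)$. We have $(d_X^0)_*\delta=0$ and $(d_X^n)^*\delta=0$ by (D2). It follows that every chain map to or from $D^i(A)$ is a morphism in $\Dist(\CC)$, so
\[
\Hom(D^i(A),X)\cong\CC(A,X^i)\qquad\text{and}\qquad\Hom(X,D^i(A))\cong\CC(X^{i+1},A).
\]
Therefore $\Dist(\CC)$ is a framed category. A morphism from an object of $\Dist(\CC)_i$ is a coreflection exactly when it is invertible in degree $i$. A morphism to such an object is a reflection exactly when it is invertible in degree $i+1$.

An $n$-exangulated functor $(\SF,\Gamma)$ thus induces a framed functor $\Dist(\SF,\Gamma)$, given by $\langle X^\bullet,\delta\rangle\mapsto\langle\SF X^\bullet,\Gamma\delta\rangle$. An $n$-exangulated natural transformation $\beth$ induces the natural transformation whose component at $X$ is $(\beth_{X^i})_i$. This makes $\Dist$ a $2$-functor.

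\begin{prop}\label{prop:dist}
The $2$-functor $\Dist$ induces an equivalence from $\exang(\CC,\CC')$ to the category of framed functors $\Dist(\CC)\to\Dist(\CC')$.
\end{prop}

\begin{proof}
For $X\in\Dist(\CC)$ we use the coreflection $c\colon D^0(X^0)\to X$ with $c^0=\id$. For each $0\leq i\leq n$ we use the reflection $r\colon X\to D=D^i(X^{i+1})$ with $r^i=d_X^i$ and $r^{i+1}=\id$. Both are natural in $X$.

Faithfulness is clear. For fullness, let $\nu\colon\Dist(\SF,\Gamma)\Rightarrow\Dist(\SG,\Lambda)$ be natural. Put $\beth_A=(\nu_{D^0(A)})^0$, which is natural in $A$. We claim that $(\nu_X)^i=\beth_{X^i}$ for all $X$ and $i$. For $i=0$ this is naturality with respect to $c$. If it holds for $i$, then
\[
(\nu_X)^{i+1}=(\nu_D)^{i+1}=(\nu_D)^i=\beth_{X^{i+1}},
\]
using naturality with respect to $r$ and the fact that $\nu_D$ is a chain map. This proves the claim. Each $\nu_X$ is a morphism in $\Dist(\CC')$, so $\beth$ is $n$-exangulated by (D1).

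For essential surjectivity, let $\SK$ be a framed functor. Define an additive functor $\SF$ by $\SF A=(\SK D^0(A))^0$. We construct isomorphisms $\varphi^i_X\colon\SF X^i\to(\SK X)^i$, natural in $X$, by setting
\[
\varphi_X^0=(\SK c)^0\qquad\text{and}\qquad
\varphi_X^{i+1}=\big((\SK r)^{i+1}\big)^{-1}\circ d^i_{\SK D}\circ\varphi^i_D.
\]
Here $(\SK c)^0$, $(\SK r)^{i+1}$ and $d^i_{\SK D}$ are invertible because $\SK$ is framed. Naturality of $\varphi^i$ gives
\[
(\SK r)^{i+1}d^i_{\SK X}\varphi_X^i
=d^i_{\SK D}(\SK r)^i\varphi_X^i
=d^i_{\SK D}\varphi_D^i\,\SF d_X^i
=(\SK r)^{i+1}\varphi_X^{i+1}\,\SF d_X^i,
\]
so $\varphi_X$ is an isomorphism of complexes.

By (D4) we may transport the extension of $\SK X$ along $\varphi_X$. Hence we may assume that $\SK X=\langle\SF X^\bullet,\gamma(X)\rangle$ and that $\SK$ acts on morphisms by applying $\SF$ degreewise. By (D1), two distinguished $n$-exangles with the same extension $\delta$ are joined by a morphism that is the identity on both end terms. So $\gamma(X)$ depends only on $\delta$. By (D1) again, the resulting function on extensions satisfies the hypothesis of Lemma~\ref{lem:natural}. Therefore $(\SF,\gamma)$ is $n$-exangulated and $\SK\cong\Dist(\SF,\gamma)$.
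\end{proof}

\section{A \texorpdfstring{$2$}{2}-categorical embedding into exact categories}\label{sec:exact}

We now attach an exact category $\Rep(\CD)$ to each framed category $\CD$. It is defined in Subsection~\ref{sub:rep}, and its projective and injective objects are examined in Subsection~\ref{sub:proj}. In Subsection~\ref{sub:char} we determine the exact functors that preserve them and deduce Theorem~\ref{thmx:B}.

\subsection{Representations of a tree}\label{sub:rep}

\begin{defn}\label{def:quiver}
The quiver $Q$ has a \emph{row} for each $a\in\{0,\dots,2n+2\}$. Row $a$ has \emph{spine vertices} $x_{a,j}$ and \emph{leaves} $y_{a,j}$ for $j\in\BZ$. The index $(a,j)$ is \emph{outward} if $0\leq j\leq a$, and \emph{inward} otherwise. Each index carries a \emph{spine arrow} and a \emph{leaf arrow}, as follows:
\[
\underbrace{y_{a,j}\longleftarrow x_{a,j}\longrightarrow x_{a,j+1}}_{(a,j)\text{ outward}}
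\qquad\qquad
\underbrace{x_{a,j}\longrightarrow x_{a,j+1}\longleftarrow y_{a,j}}_{(a,j)\text{ inward}}.
\]
The rows are joined by \emph{links} $x_{0,0}\to x_{a,0}$ for odd $a$, and $x_{a,0}\to x_{0,0}$ for even $a>0$.
\end{defn}

The quiver $Q$ is a locally finite tree. Since $(a,0)$ is outward and $(a,-1)$ is inward, every link shares its source with a leaf arrow and its target with a leaf arrow.

A \emph{companion} of an arrow $\alpha$ is an arrow $\beta\neq\alpha$ that is not a link and has the same source or the same target as $\alpha$. Every arrow has a companion: links do by the previous paragraph, and the two arrows of an index are companions of each other.

Reversing all arrows and renumbering $x_{a,j}$ as $x_{a,-j}$ gives a quiver of the same shape with different sets of outward indices. In it, $(a,0)$ is again outward and $(a,-1)$ inward. Nothing else about these sets is used until the last paragraph of the proof of Lemma~\ref{lem:spine}, so we may argue by duality.

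\begin{defn}
Let $\CD$ be a framed category. Put $\CB_0=\CD$ and $\CB_{2i+1}=\CB_{2i+2}=\CD_i$, and write $\CB_v=\CB_a$ for a vertex $v$ in row $a$. The category $\Rep(\CD)$ consists of the representations $M$ of $Q$ in $\CD$ such that:
\begin{enumerate}[(i)]
\item $M(v)\in\CB_v$ for all $v$, and $M(v)=0$ for all but finitely many $v$; and
\item $M(\beta)M(\alpha)=0$ for all composable arrows $\alpha$ and $\beta$.
\end{enumerate}
Its \emph{conflations} are the sequences that are split exact at each vertex.
\end{defn}

The representations satisfying (ii) form a functor category, which is exact for the vertexwise split structure. Condition (i) defines an extension-closed subcategory, so $\Rep(\CD)$ is an exact category.

We choose (co)reflections to be identities on objects that already lie in the subcategory concerned. The following objects are zero at all vertices not mentioned.
\begin{itemize}
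\item For $B\in\CB_v$, the object $S_v(B)$ is $B$ at $v$.
\item For $B\in\CB_u$, the object $P_u(B)$ is $B$ at $u$, and assigns to each arrow $u\to v$ the reflection of $B$ into $\CB_v$.
\item For $B\in\CB_v$, the object $I_v(B)$ is $B$ at $v$, and assigns to each arrow $u\to v$ the coreflection of $B$ into $\CB_u$.
\item For an arrow $\alpha\colon u\to v$, let $\CB_\alpha$ be the smaller of $\CB_u$ and $\CB_v$. For $B\in\CB_\alpha$, the object $E_\alpha(B)$ assigns $\id_B$ to $\alpha$.
\end{itemize}

\begin{lem}\label{lem:standard}
Evaluation gives isomorphisms
\[
\Hom(P_u(B),M)\cong\CD(B,M(u))\qquad\text{and}\qquad\Hom(M,I_v(B))\cong\CD(M(v),B).
\]
The projective objects of $\Rep(\CD)$ are the retracts of finite direct sums of objects $P_u(B)$. The injective objects are the retracts of finite direct sums of objects $I_v(B)$.
\end{lem}

\begin{proof}
Let $f_u\colon B\to M(u)$ be given. For each $\alpha\colon u\to v$, the map $M(\alpha)f_u$ factors uniquely as $f_vr$, where $r$ is the reflection into $\CB_v$. We must check that $M(\beta)f_v=0$ for each $\beta\colon v\to v'$, and we know that $M(\beta)f_vr=0$. Either $r$ is an identity, or $v=x_{a,0}$ with $a$ odd. In the second case $v'$ lies in row $a$, and the universal property of $r$ applies.

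This proves the first isomorphism, and hence that $P_u(B)$ is projective. The canonical map $\bigoplus_uP_u(M(u))\to M$ has the form $(\id\;\;*)$ at each vertex. So it is a deflation, and it splits if $M$ is projective. The remaining assertions are dual.
\end{proof}

A framed functor $\SK$ induces an exact functor $\Rep(\SK)\colon M\mapsto\SK\circ M$. It sends $P_u(B)$ to $P_u(\SK B)$ and $I_v(B)$ to $I_v(\SK B)$ up to isomorphism, so it preserves projective and injective objects. Applying natural transformations vertexwise makes $\Rep$ a $2$-functor.

\subsection{Projective and injective representations}\label{sub:proj}

Idempotents need not split in $\CD$, so we work with properties that pass to retracts.

\begin{lem}\label{lem:properties}
Let $P$ be projective and $J$ injective in $\Rep(\CD)$. Let $\beta\colon u\to v$ be an arrow that is not a link, and let $B\in\CB_u=\CB_v$.
\begin{enumerate}
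\item[\textup{(P1)}] If $\alpha$ starts at $u$, then $P(\alpha)=sP(\beta)$ for some $s$.
\item[\textup{(P2)}] If $\alpha\neq\beta$ ends at $v$, then $eP(\alpha)=P(\alpha)$ and $eP(\beta)=0$ for some $e\colon P(v)\to P(v)$.
\item[\textup{(P3)}] If $g\colon P(u)\to B$ satisfies $gP(\alpha)=0$ for all $\alpha$ ending at $u$, then $g$ factors through $P(\beta)$.
\item[\textup{(I1)}] If $\alpha$ ends at $v$, then $J(\alpha)=J(\beta)s$ for some $s$.
\item[\textup{(I2)}] If $\alpha\neq\beta$ starts at $u$, then $J(\alpha)e=J(\alpha)$ and $J(\beta)e=0$ for some $e\colon J(u)\to J(u)$.
\item[\textup{(I3)}] If $g\colon B\to J(v)$ satisfies $J(\alpha)g=0$ for all $\alpha$ starting at $v$, then $g$ factors through $J(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each property passes to finite direct sums and retracts. By duality it suffices to check (P1)--(P3) for $P=P_w(B')$.

If $w=u$, then $P(\beta)$ is an identity, so (P1) and (P3) hold. Suppose $w\neq u$. Then both maps in (P1) vanish. In (P3), either $P(u)=0$, or there is an arrow $\alpha\colon w\to u$ and $P(\alpha)$ is a reflection into $\CB_u$. Either way $g=0$.

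In (P2) the two arrows have different sources, so at least one of $P(\alpha)$ and $P(\beta)$ vanishes. We take $e=0$ or $e=\id$ accordingly.
\end{proof}

\begin{lem}\label{lem:vanishing}
Let $P$ be projective and $J$ injective, and let $\alpha\colon u\to v$ be an arrow with a companion $\beta$.
\begin{enumerate}[\textup{(i)}]
\item Every morphism $f\colon J\to P$ satisfies $f_vJ(\alpha)=0$.
\item Suppose that some morphism $f\colon P\to J$ is invertible at the sources of $\alpha$ and $\beta$, and monic at the target of $\beta$. Then $J(\alpha)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\beta\colon u\to v'$. Take $s$ from (P1) and $e$ from (I2). In (i) we get
\[
f_vJ(\alpha)=f_vJ(\alpha)e=P(\alpha)f_ue=sP(\beta)f_ue=sf_{v'}J(\beta)e=0.
\]
In (ii) we have $f_{v'}P(\beta)f_u^{-1}e=J(\beta)e=0$, so $P(\beta)f_u^{-1}e=0$. Therefore
\[
J(\alpha)=J(\alpha)e=f_vsP(\beta)f_u^{-1}e=0.
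\]

Now suppose that $\beta\colon u'\to v$. Take $s$ from (I1) and $e$ from (P2). In (i) we get
\[
f_vJ(\alpha)=P(\alpha)f_u=eP(\alpha)f_u=ef_vJ(\beta)s=eP(\beta)f_{u'}s=0.
\]
In (ii) we have $f_vP(\alpha)=J(\beta)sf_u=f_vP(\beta)f_{u'}^{-1}sf_u$. Cancelling $f_v$ and composing with $e$ gives $P(\alpha)=0$, and hence $J(\alpha)=0$.
\end{proof}

\begin{lem}\label{lem:reflection}
Let $\alpha\colon u\to v$ be an arrow.
\begin{enumerate}[\textup{(i)}]
\item Suppose $v$ is a spine vertex. If $P$ is projective and vanishes outside $u$ and the targets of arrows starting at $u$, then $P(\alpha)$ is a reflection into $\CB_v$.
\item Suppose $u$ is a spine vertex. If $J$ is injective and vanishes outside $v$ and the sources of arrows ending at $v$, then $J(\alpha)$ is a coreflection into $\CB_u$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i), as (ii) is dual. Let $P'=P_u(P(u))$, and let $\iota\colon P'\to P$ be the morphism with $\iota_u=\id$. Both $P$ and $P'$ have deflations to $S_u(P(u))$ that are the identity at $u$. Projectivity of $P$ gives $\pi\colon P\to P'$ with $\pi_u=\id$, and $\pi\iota=\id$ by Lemma~\ref{lem:standard}.

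The map $g=\id-\iota_v\pi_v$ satisfies $gP(\alpha)=0$. As $Q$ is a tree, $P$ vanishes at all neighbours of $v$ other than $u$. So (P3), applied to the spine arrow starting at $v$, shows that $g=0$. Thus $\iota_v$ is invertible, and $P(\alpha)=\iota_vP'(\alpha)$ is a reflection.
\end{proof}

\subsection{A characterisation of \texorpdfstring{$n$}{n}-exangulated functors}\label{sub:char}

\begin{setup}\label{setup:T}
Let $\CD$ and $\CD'$ be framed categories, and let $\ST\colon\Rep(\CD)\to\Rep(\CD')$ be an exact functor that preserves projective and injective objects. We write $\CB'_v$ for the subcategory of $\CD'$ attached to a vertex $v$.
\end{setup}

The main task is to show that $\ST$ cannot move objects from one vertex to another. We treat spine vertices first.

\begin{lem}\label{lem:spine}
If $x$ is a spine vertex and $B\in\CB_x$, then $\ST S_x(B)$ vanishes away from $x$.
\end{lem}

\begin{proof}
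Write $U_{a,j}=\ST S_{x_{a,j}}(B)$ for $B\in\CB_a$. There is a deflation $I_{x_{a,j+1}}(B)\to S_{x_{a,j}}(B)$ and an inflation $S_{x_{a,j}}(B)\to P_{x_{a,j-1}}(B)$. Applying $\ST$, we obtain a deflation $J\to U_{a,j}$ with $J$ injective and an inflation $U_{a,j}\to P$ with $P$ projective. Lemma~\ref{lem:vanishing}(i) for the composite $J\to P$ shows that every arrow acts as zero on $U_{a,j}$.

If $\beta$ is an inward leaf arrow, then $P(\beta)$ is a section by (P3) with $g=\id$. So the zero map $U_{a,j}(\beta)$ is monic, and $U_{a,j}$ vanishes at the leaf. By duality, $U_{a,j}$ vanishes at all leaves.

Let $\alpha$ be the spine arrow of index $(a,j)$ and put $N=\ST E_\alpha(B)$. There is a conflation $U_{a,j+1}\to N\to U_{a,j}$, so $N$ also vanishes at all leaves. Along the spine of row $b$, this conflation is a degreewise split exact sequence of complexes whose end terms have zero differential. The differential of $N$ is therefore induced by the connecting morphisms
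\[
\theta_{b,k}\colon U_{a,j}(x_{b,k})\longrightarrow U_{a,j+1}(x_{b,k+1}).
\]

Suppose that $(a,j)$ is outward. Then $\alpha$ is the only arrow ending at $x_{a,j+1}$. Hence $E_\alpha(B)=I_{x_{a,j+1}}(B)$, and $N$ is injective. Each link and each inward spine arrow shares its target with a leaf arrow, so it acts as zero on $N$ by (I1). In particular, $\theta_{b,k}=0$ when $(b,k)$ is inward. It now follows from (I3) that the spine of row $b$ of $N$ becomes acyclic under $\CD'(B',-)$ for all $B'\in\CB'_b$. The long exact sequence in cohomology and the Yoneda Lemma show that every $\theta_{b,k}$ is invertible.

Dually, if $(a,j)$ is inward, then $E_\alpha(B)=P_{x_{a,j}}(B)$. In this case every $\theta_{b,k}$ is invertible, and $\theta_{b,k}=0$ when $(b,k)$ is outward.

Suppose that $U_{a,j}(x_{b,j+s})\neq0$ for some $j$. Since the connecting morphisms are invertible, this holds for all $j\in\BZ$, and the connecting morphisms between these objects are non-zero. Hence $(a,j)$ is outward if and only if $(b,j+s)$ is outward. This means that $\{s,\dots,a+s\}=\{0,\dots,b\}$, so $s=0$ and $b=a$.
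\end{proof}

\begin{lem}\label{lem:leaf}
If $y$ is a leaf and $B\in\CB_y$, then $\ST S_y(B)$ vanishes away from $y$.
\end{lem}

\begin{proof}
By duality we may assume that the leaf arrow $\beta\colon x\to y$ is outward. Then $Z=\ST S_y(B)=\ST P_y(B)$ is projective and $J=\ST I_y(B)$ is injective. We claim that $J(\alpha)=0$ for all $\alpha\neq\beta$.

By Lemma~\ref{lem:spine} and the conflation $Z\to J\to\ST S_x(B)$, the morphism $Z\to J$ is monic at every vertex and invertible away from $x$. Suppose that $\alpha$ does not start at $x$. Then it has a companion that does not start at $x$. Indeed, links and arrows of outward index have a companion with the same source, while no arrow of inward index starts at $x$. So $J(\alpha)=0$ by Lemma~\ref{lem:vanishing}(ii).

Suppose instead that $\alpha\neq\beta$ starts at $x$, so that $\beta$ is a companion of $\alpha$. The kernel of the deflation $P_x(B)\to I_y(B)$ is a direct sum of objects concentrated at spine vertices other than $x$. By Lemma~\ref{lem:spine}, the morphism $\ST P_x(B)\to J$ is invertible at $x$ and at $y$. Again $J(\alpha)=0$ by Lemma~\ref{lem:vanishing}(ii), which proves the claim.

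As $Z\to J$ is monic at every vertex, we also have $Z(\alpha)=0$ for all $\alpha\neq\beta$. Let $v\neq y$. If $v$ is a spine vertex or an inward leaf, then some arrow $\beta'\neq\beta$ that is not a link starts at $v$. By (P3), the identity of $Z(v)$ factors through $Z(\beta')=0$, so $Z(v)=0$. If $v$ is an outward leaf, then (I3) gives $J(v)=0$ in the same way, and hence $Z(v)=0$.
\end{proof}

\begin{prop}\label{prop:rep}
The $2$-functor $\Rep$ induces an equivalence from the category of framed functors $\CD\to\CD'$ to the category of exact functors $\Rep(\CD)\to\Rep(\CD')$ that preserve projective and injective objects, with all natural transformations as morphisms.
\end{prop}

\begin{proof}
For $M\in\Rep(\CD)$ and a vertex $v$, let $M_{\geq v}$ agree with $M$ at the vertices reachable from $v$ by a directed path, and be zero elsewhere. There is an inflation and a deflation
\begin{equation}\label{eq:zigzag}
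M\longleftarrow M_{\geq v}\longrightarrow S_v(M(v)).
\end{equation}
Both are natural in $M$, and both are the identity at $v$.

\emph{Full faithfulness.} Let $\nu\colon\Rep(\SK)\Rightarrow\Rep(\SL)$ be natural, and put $\nu^v_B=(\nu_{S_v(B)})_v$. By \eqref{eq:zigzag} we have $(\nu_M)_v=\nu^v_{M(v)}$ for all $M$. For $\alpha\colon u\to v$ and $B\in\CB_\alpha$, taking $M=E_\alpha(B)$ gives $\nu^u_B=\nu_B^v$. Following the path from $x_{0,0}$ to $v$, we see that $\nu^v$ is the restriction of $\nu^{x_{0,0}}\colon\SK\Rightarrow\SL$ to $\CB_v$. So $\nu$ is induced by a unique natural transformation $\SK\Rightarrow\SL$.

\emph{Essential surjectivity.} Let $\ST$ be as in Setup~\ref{setup:T}. Define additive functors $\SK_v\colon\CB_v\to\CB_v'$ by $\SK_vB=(\ST S_v(B))(v)$. Since $Q$ has no oriented cycles, every $M$ is a finite iterated extension of the objects $S_v(M(v))$. By Lemmas~\ref{lem:spine} and \ref{lem:leaf}, it follows that $(\ST M)(v)=0$ whenever $M(v)=0$.

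Hence $\ST$ sends both maps in \eqref{eq:zigzag} to maps that are invertible at $v$. We thereby identify $(\ST M)(v)$ with $\SK_v(M(v))$, naturally in $M$. For $\alpha\colon u\to v$, the map $(\ST M)(\alpha)$ becomes a map
\[
t_\alpha(M)\colon\SK_u(M(u))\longrightarrow\SK_v(M(v))
\]
that is natural in $M$.

For $B\in\CB_\alpha$, put $\tau_\alpha(B)=t_\alpha(E_\alpha(B))\colon\SK_uB\to\SK_vB$, which is natural in $B$. The canonical morphisms $P_u(B)\to E_\alpha(B)\to I_v(B)$ are identities at $u$ and $v$, so
\begin{equation}\label{eq:tau}
\tau_\alpha(B)=t_\alpha(P_u(B))=t_\alpha(I_v(B)).
\end{equation}
Naturality with respect to $P_u(M(u))\to M$ and $M\to I_v(M(v))$, respectively, now gives
\begin{equation}\label{eq:t}
t_\alpha(M)=
\begin{cases}
\SK_v(M(\alpha))\circ\tau_\alpha(M(u))&\text{if }\CB_u\subseteq\CB_v,\\
\tau_\alpha(M(v))\circ\SK_u(M(\alpha))&\text{if }\CB_v\subseteq\CB_u.
\end{cases}
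\end{equation}

Lemma~\ref{lem:reflection} applies to $\ST P_u(B)$ and $\ST I_v(B)$, and yields the following.
\begin{enumerate}[(a)]
\item If $v$ is a spine vertex, then $t_\alpha(P_u(B))$ is a reflection into $\CB'_v$ for all $B\in\CB_u$.
\item If $u$ is a spine vertex, then $t_\alpha(I_v(B))$ is a coreflection into $\CB'_u$ for all $B\in\CB_v$.
\end{enumerate}
A (co)reflection of an object that already lies in the subcategory is invertible. So \eqref{eq:tau} shows that each $\tau_\alpha$ is invertible. Here we use (a) for the links ending at $x_{0,0}$ and (b) for the links starting there. Any other arrow has $\CB'_u=\CB'_v$ and at least one end on the spine, so one of (a) and (b) applies.

Put $\SK=\SK_{x_{0,0}}\colon\CD\to\CD'$. Composing the isomorphisms $\tau_\alpha^{\pm1}$ along the unique path from $x_{0,0}$ to $v$ gives natural isomorphisms $\psi_v\colon\SK|_{\CB_v}\Rightarrow\SK_v$. They satisfy $\tau_\alpha\psi_u=\psi_v$ on $\CB_\alpha$ for every arrow $\alpha\colon u\to v$. In particular, $\SK$ sends $\CD_i$ into $\CD'_i$. By \eqref{eq:t} we have
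\[
t_\alpha(M)\circ\psi_u=\psi_v\circ\SK(M(\alpha)),
\]
so $\ST M\cong\SK\circ M$ naturally in $M$.

Finally, (a) for the link $x_{0,0}\to x_{2i+1,0}$ says that $\SK$ preserves reflections into $\CD_i$. Likewise, (b) for the link $x_{2i+2,0}\to x_{0,0}$ says that it preserves coreflections. Thus $\SK$ is framed and $\ST\cong\Rep(\SK)$.
\end{proof}

We can now prove Theorem~\ref{thmx:B} and Corollary~\ref{corx:C}.

\begin{thm}\label{thm:main}
Let $\Phi=\Rep\circ\Dist\colon\exang\to\exact$. For all small $n$-exangulated categories $\CC$ and $\CC'$, the functor $\Phi\colon\exang(\CC,\CC')\to\exact(\Phi\CC,\Phi\CC')$ is fully faithful. Its essential image consists of the exact functors that preserve projective and injective objects.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:dist} and \ref{prop:rep}.
\end{proof}

\begin{cor}\label{cor:complete}
The $2$-functor $\Phi$ induces a bijection from isomorphism classes of $n$-exangulated equivalences $\CC\to\CC'$ to isomorphism classes of equivalences of exact categories $\Phi\CC\to\Phi\CC'$.
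\end{cor}

\begin{proof}
Any $2$-functor preserves equivalences. Conversely, an equivalence of exact categories and its quasi-inverse both preserve projective and injective objects. By Theorem~\ref{thm:main} they come from $n$-exangulated functors, which are unique up to isomorphism. The composites of these are isomorphic to identities because $\Phi$ is fully faithful on $2$-cells.
\end{proof}

\begin{rem}
The functor $\SE_{(\SF,\Gamma)}$ of \cite[Thm.~A]{BHSS} can be read off from $\Phi(\SF,\Gamma)$. The representations concentrated at $x_{0,0}$ form a copy of $\Dist(\CC)$ in $\Phi\CC$, and $\BE\dExt{\CC}$ is a quotient of this category by (D1). The functor that $\Phi(\SF,\Gamma)$ induces on these quotients is $\SE_{(\SF,\Gamma)}$.
\end{rem}

\section{Examples and sharpness of the characterisation}\label{sec:examples}

We use two kinds of $n$-exangulated structure. First, every additive category has a \emph{split} structure, in which $\BE=0$ \cite[Exam.~5.5]{BHSS}. An additive functor from a split category to any $n$-exangulated category is $n$-exangulated in exactly one way.

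Second, let $\CC$ be a semisimple abelian category with an automorphism $\Sigma$. The contractible $(n+2)$-$\Sigma$-sequences, which here are just the exact ones, form an $(n+2)$-angulation \cite[Thm.~5.3]{Lin}. This gives an $n$-exangulated structure with $\BE=\CC(-,\Sigma-)$ \cite[Prop.~4.5]{HLN}.

Our first example explains why the category of extensions had to be replaced.

\begin{example}\label{ex:not-complete}
Let $\CV$ be a skeleton of the category of finite-dimensional $\BQ$-vector spaces. Equip $\CV\times\CV$ with the two $(n+2)$-angulated structures in which $\Sigma$ is the identity and the swap of the factors, respectively. In both cases, $(a,c)\mapsto(\Sigma a,c)$ identifies the category of extensions with the arrow category of $\CV\times\CV$, endowed with its componentwise split exact structure.

However, the first structure has $\BE(A,A)\neq0$ for all $A\neq0$, while the second has $\BE(A,A)=0$ for $A=(\BQ,0)$. So the two are not $n$-exangulated equivalent.
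\end{example}

\begin{notn}
Let $\Vect$ be the category of all $\BQ$-vector spaces. For an infinite cardinal $\kappa$, let $\CW$ be a skeleton of the category of those of dimension at most $\kappa$. We write $\CV_0$ and $\CW_0$ for the split structures on $\CV$ and $\CW$. We write $\CV_1$ and $\CW_1$ for the $(n+2)$-angulated structures with $\Sigma=\id$.

For $W\in\CW$, the functor $W\otimes-$ defines $n$-exangulated functors
\[
\SF_W\colon\CV_0\to\CW_0\qquad\text{and}\qquad\SG_W\colon\CV_1\to\CW_1,
\]
where $\SG_W$ sends an extension $\delta$ to $\id_W\otimes\delta$. Both $W\mapsto\SF_W$ and $W\mapsto\SG_W$ are additive functors. Lastly, $\sigma=(\id,-\id)\colon\CW_1\to\CW_1$ is $n$-exangulated, since changing a sign does not affect exactness.
\end{notn}

\begin{lem}\label{lem:test}
The following statements hold.
\begin{enumerate}[\textup{(i)}]
\item Every $n$-exangulated functor $\CV_1\to\CW_0$ is zero.
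\item Composition with $\sigma$ is the identity functor of $\exang(\CV_0,\CW_1)$.
\item If $W\neq0$, then $\sigma\SG_W\not\cong\SG_W$ in $\exang(\CV_1,\CW_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In $\CV_1$, the extension $\id_A$ is realised by $A\to0\to\cdots\to0\to A$. By (D2), the image of $A\to0$ in the split category $\CW_0$ is a section. So the image of $A$ is zero.

(ii) This holds because $\CV_0$ has no non-zero extensions.

(iii) Let $\beth\colon\SG_W\Rightarrow\sigma\SG_W$ be $n$-exangulated. The extension $\id_\BQ$ gives $\beth_\BQ=-\beth_\BQ$, so $\beth_\BQ=0$.
\end{proof}

We also use the fact that every small exact category has a faithful exact functor to $\Ab$. This follows from the Gabriel--Quillen embedding \cite[Thm.~A.1]{Buehler} and the Freyd--Mitchell embedding \cite{Mitchell}. If the category is $\BQ$-linear, then such a functor takes values in $\Vect$.

\begin{thm}\label{thm:sharp}
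Let $\Psi\colon\exang\to\exact$ be a pseudofunctor, and for each $\CC$ let $\CM(\CC)$ be an additive subcategory of $\Psi\CC$. Let $\CF(\CC,\CC')$ be the full subcategory of $\exact(\Psi\CC,\Psi\CC')$ consisting of the functors that send $\CM(\CC)$ into $\CM(\CC')$. Then $\Psi$ does not induce equivalences $\exang(\CC,\CC')\to\CF(\CC,\CC')$ for all $\CC$ and $\CC'$.
\end{thm}

\begin{proof}
Suppose that it does. Being equivalences of additive categories, these functors are additive. In particular, the identity $1$-cells of $\CC$ and $\Psi\CC$ have isomorphic endomorphism rings. So $\Psi\CV_k$ and $\Psi\CW_k$ are non-zero $\BQ$-linear categories for $k=0,1$. We distinguish two cases.

\emph{Case 1: some non-zero exact functor $\SH\colon\Psi\CV_0\to\Vect$ vanishes on $\CM(\CV_0)$.} Choose $\kappa$ so large that we may regard $\SH$ as taking values in $\CW$. For $Z\in\Psi\CV_1$, define
\[
\ST_Z\colon\Psi\CV_0\longrightarrow\Psi\CW_1,\qquad Y\longmapsto\Psi(\SG_{\SH Y})(Z).
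\]
This is $\SH$ followed by an additive functor on $\CW$. Since short exact sequences in $\CW$ split, $\ST_Z$ is exact. It also vanishes on $\CM(\CV_0)$. So $Z\mapsto\ST_Z$ is a functor $\Psi\CV_1\to\CF(\CV_0,\CW_1)$.

By Lemma~\ref{lem:test}(ii) and our assumption, composition with $\Psi\sigma$ is isomorphic to the identity functor of $\CF(\CV_0,\CW_1)$. Hence $(\Psi\sigma)\ST_Z\cong\ST_Z$ naturally in $Z$. Evaluating at an object $Y$ with $W=\SH Y\neq0$ gives $\Psi(\sigma\SG_W)\cong\Psi(\SG_W)$. As $\Psi$ is fully faithful on $2$-cells, this contradicts Lemma~\ref{lem:test}(iii).

\emph{Case 2: there is no such functor.} Take a faithful exact functor $\SH\colon\Psi\CV_1\to\Vect$, and choose $\kappa$ so large that we may regard it as taking values in $\CW$. The functor $\Psi(\SF_\BQ)$ is non-zero, and so is its composite with a faithful exact functor $\Psi\CW_0\to\Vect$. This composite does not vanish on $\CM(\CV_0)$, since we are not in Case~1. So there exists $X\in\CM(\CV_0)$ with $\Psi(\SF_\BQ)(X)\neq0$. Define
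\[
\ST\colon\Psi\CV_1\longrightarrow\Psi\CW_0,\qquad Y\longmapsto\Psi(\SF_{\SH Y})(X).
\]
This functor is exact for the same reason as in Case~1. It takes all its values in $\CM(\CW_0)$, so it lies in $\CF(\CV_1,\CW_0)$. If $Y\neq0$, then $\SF_\BQ$ is a direct summand of $\SF_{\SH Y}$, and hence $\ST Y\neq0$. But $\CF(\CV_1,\CW_0)$ contains only zero functors by Lemma~\ref{lem:test}(i), which is a contradiction.
\end{proof}

Taking $\CM(\CC)=0$ shows that no construction identifies $n$-exangulated functors with all exact functors. Taking for $\CM(\CC)$ the projective objects, or the injective objects, shows that neither condition in Theorem~\ref{thm:main} can be dropped, even if $\Phi$ is allowed to change.

\begin{thebibliography}{99}

\bibitem{BHSS}
R.~Bennett-Tennenhaus, J.~Haugland, M.~H. Sand{\o}y, and A.~Shah.
\emph{The category of extensions and a characterisation of $n$-exangulated functors}.
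Math. Z., \textbf{305}(3):44, 2023. arXiv:2205.03097.

\bibitem{BHSS2}
R.~Bennett-Tennenhaus, J.~Haugland, M.~H. Sand{\o}y, and A.~Shah.
\emph{The category of extensions and idempotent completion}.
arXiv:2303.07306, 2023.

\bibitem{BTS}
R.~Bennett-Tennenhaus and A.~Shah.
\emph{Transport of structure in higher homological algebra}.
J. Algebra, \textbf{574}:514--549, 2021.

\bibitem{Buehler}
T.~B\"uhler.
\emph{Exact categories}.
Expo. Math., \textbf{28}(1):1--69, 2010.

\bibitem{FGR}
R.~M. Fossum, P.~A. Griffith, and I.~Reiten.
\emph{Trivial extensions of abelian categories}, volume 456 of Lecture Notes in Math.
Springer, 1975.

\bibitem{GKO}
C.~Geiss, B.~Keller, and S.~Oppermann.
\emph{$n$-angulated categories}.
J. Reine Angew. Math., \textbf{675}:101--120, 2013.

\bibitem{HLN}
M.~Herschend, Y.~Liu, and H.~Nakaoka.
\emph{$n$-exangulated categories (I): Definitions and fundamental properties}.
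J. Algebra, \textbf{570}:531--586, 2021.

\bibitem{Jasso}
G.~Jasso.
\emph{$n$-abelian and $n$-exact categories}.
Math. Z., \textbf{283}(3--4):703--759, 2016.

\bibitem{KVV}
D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov.
\emph{Foundations of free noncommutative function theory}, volume 199 of Math. Surveys Monogr.
Amer. Math. Soc., 2014.

\bibitem{Lin}
Z.~Lin.
\emph{A general construction of $n$-angulated categories using periodic injective resolutions}.
J. Pure Appl. Algebra, \textbf{223}:3129--3149, 2019. Numbering as in arXiv:1702.00876.

\bibitem{Mitchell}
B.~Mitchell.
\emph{The full imbedding theorem}.
Amer. J. Math., \textbf{86}:619--637, 1964.

\bibitem{NP}
H.~Nakaoka and Y.~Palu.
\emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}.
Cah. Topol. G\'eom. Diff\'er. Cat\'eg., \textbf{60}(2):117--193, 2019.

\bibitem{PT}
A.~Pultr and V.~Trnkov\'a.
\emph{Combinatorial, algebraic and topological representations of groups, semigroups and categories}.
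North-Holland, 1980.

\bibitem{Zhou}
Y.~Zhou.
\emph{Abelian quotients of categories of $n$-exangles}.
arXiv:2510.06626, 2025.

\end{thebibliography}

\end{document}
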